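# A short proof of the Díaz-Ramos–Domínguez-Vázquez theorem on isoparametric tubes in Damek–Ricci spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz-Ramos and Domínguez-Vázquez proved that the tubes around certain subgroups $S_{\mathfrak w}$ of a Damek–Ricci space are isoparametric, and that they have constant principal curvatures exactly when $\mathfrak w^\perp$ has constant generalized Kähler angle. We give a short proof of both statements from the definitions. One Lie bracket gives the whole shape operator. Its trace gives the first statement, and one block determinant gives the second.

## 1. The theorem

A *Damek–Ricci space* is a simply connected Lie group $G=AN$ with a left-invariant metric whose Lie algebra has the following form. There is an orthogonal decomposition $\mathfrak g=\mathbb RB\oplus\mathfrak v\oplus\mathfrak z$ with $|B|=1$, and for $U,V\in\mathfrak v$ and $Z\in\mathfrak z$,

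$$
[B,U]=\tfrac12U,\qquad [B,Z]=Z,\qquad [U,V]\in\mathfrak z,\qquad [\mathfrak v\oplus\mathfrak z,\mathfrak z]=0. \tag{1}
$$

Moreover, the skew-symmetric maps $J_Z$ of $\mathfrak v$ defined by $\langle J_ZU,V\rangle=\langle[U,V],Z\rangle$ satisfy $J_Z^2=-|Z|^2I$, or equivalently

$$
|J_ZU|=|Z|\,|U|. \tag{2}
$$

Fix any proper subspace $\mathfrak w\subset\mathfrak v$. Let $\mathfrak w^\perp$ be its orthogonal complement in $\mathfrak v$, and let $\pi\colon\mathfrak v\to\mathfrak w^\perp$ be the orthogonal projection. Put

$$
m=\dim\mathfrak z,\qquad d_0=\dim\mathfrak w+1,\qquad d_1=\dim\mathfrak w^\perp-1 .
$$

Let $S_{\mathfrak w}$ be the connected subgroup with Lie algebra $\mathbb RB\oplus\mathfrak w\oplus\mathfrak z$. The *tube* $M^r$ consists of the endpoints of the geodesics of length $r$ that leave $S_{\mathfrak w}$ orthogonally. A hypersurface is *isoparametric* if it and its nearby parallel hypersurfaces have constant mean curvature. By mean curvature we mean the trace of the shape operator.

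For a unit vector $\xi\in\mathfrak w^\perp$, define linear maps $P\colon\mathfrak z\to\mathfrak w$ and $F\colon\mathfrak z\to\mathfrak w^\perp$ by

$$
J_Z\xi=PZ+FZ .
$$

By (2), $P^*P+F^*F=I$. The *generalized Kähler angle* of $\xi$ is the nondecreasing tuple $(\varphi_1,\dots,\varphi_m)$ of angles between $0$ and a right angle such that the numbers $\cos^2\varphi_i$ are the eigenvalues of $F^*F$. This is the definition in [DD2, §3], where it is phrased by diagonalizing the quadratic form $Z\mapsto|FZ|^2$. The subspace $\mathfrak w^\perp$ has *constant generalized Kähler angle* if this tuple does not depend on $\xi$.

**Theorem** (Díaz-Ramos and Domínguez-Vázquez [DD2, Theorem 4.5]). *Let $r>0$.*

**(a)** *The tube $M^r$ is an isoparametric hypersurface. Its mean curvature with respect to the inward normal is*
$$
\tfrac12\Bigl(d_1\coth\tfrac r2+(d_0+2m)\tanh\tfrac r2\Bigr).
$$

**(b)** *The tube $M^r$ has constant principal curvatures if and only if $\mathfrak w^\perp$ has constant generalized Kähler angle.*

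If $\dim\mathfrak w^\perp=1$, the tube has two components. The statement and the proof cover both.

### Previous proofs

The construction extends one of Berndt and Brück [BB]. The theorem was proved for complex hyperbolic spaces in [DD1] and in general in [DD2].

The proof in [DD2] starts from the explicit connection, curvature tensor and geodesics of $G$, taken from [BTV]. It verifies that six families of vector fields solve the Jacobi equation. It then assembles these fields and their derivatives into matrices $C(r)$ and $E(r)$, and computes the shape operator as $E(r)C(r)^{-1}$. Zero, acute and right angles $\varphi_i$ give three different kinds of blocks. Much of the calculation is omitted there because of its length.

The simplest earlier proof of part (a) that I know is due to Csikós and Horváth [CH2, Main Theorem 3.1(ii)]; special cases appear in [CH1]. They describe the tubes as level sets of an explicit function on the half-space model. This function is shown to be isoparametric using the coordinate formulas for the left-invariant fields and the Laplacian of $G$. Wang's theorem [W] then identifies its regular level sets as tubes.

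The gradient norm and the Laplacian give only the trace of the shape operator, so that argument does not give (b). I know of no proof of (b) other than the Jacobi field computation. Later works, such as [DDS, Theorem 4.5] and [DDR, Theorem 6.5], quote the result.

### What is new

The contribution of this paper is the proof. The function $f$ in Step 1 is, up to a constant factor, the function of Csikós and Horváth. The new points are the following.

- The full shape operator is read off from the bracket of $\operatorname{grad}f$ with a left-invariant field, in (6). This one line replaces both the Jacobi field computation and the formula for the Laplacian.
- Both directions of (b) follow from a single determinant identity, (9). It needs no adapted frame and no case distinction on the angles.

The proof uses only (1), (2) and textbook facts about Lie groups and Riemannian manifolds. No result of the works cited above is needed.

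## 2. Proof

We identify every tangent space of $G$ with $\mathfrak g$ by left translation. Vector fields are then $\mathfrak g$-valued functions, and the left-invariant fields are the constant ones. Throughout,

$$
X=bB+U+Z\qquad(b\in\mathbb R,\ U\in\mathfrak v,\ Z\in\mathfrak z)
$$

is a left-invariant field, and $Xh$ is the derivative along $X$ of a scalar or vector-valued function $h$.

### Step 1. The tubes are level sets

Every $p\in G$ is uniquely of the form $\exp(V+Y)\exp(tB)$ with $V\in\mathfrak v$, $Y\in\mathfrak z$ and $t\in\mathbb R$. Define

$$
y(p)=\tfrac12e^{-t/2}\,\pi V\in\mathfrak w^\perp,\qquad f=|y|^2 .
$$

The map $y\colon G\to\mathfrak w^\perp$ is onto, and its zero set is $\exp(\mathfrak w\oplus\mathfrak z)\exp(\mathbb RB)=S_{\mathfrak w}$.

Multiplying $p$ on the right by $\exp(\varepsilon B)$ replaces $t$ by $t+\varepsilon$. Multiplying it on the right by $\exp\varepsilon(U+Z)$ keeps $t$ and replaces $V$ by $V+\varepsilon e^{t/2}U$. Indeed, by (1), $\operatorname{Ad}(\exp tB)(U+Z)=e^{t/2}U+e^tZ$, and $\mathfrak v$-components add under multiplication in $\exp(\mathfrak v\oplus\mathfrak z)$. Therefore

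$$
Xy=\tfrac12(\pi U-by). \tag{3}
$$

It follows that $Xf=\langle y,U\rangle-bf$, that is,

$$
W:=\operatorname{grad}f=y-fB,\qquad |W|^2=f(1+f). \tag{4}
$$

Define a continuous function $\rho\ge0$ by $f=\sinh^2(\rho/2)$. It vanishes exactly on $S_{\mathfrak w}$. Elsewhere it is smooth and $df=\sqrt{f(1+f)}\,d\rho$, so $|\operatorname{grad}\rho|=1$ by (4).

The level sets of such a function are the tubes, by the following standard argument. Every path from $p$ to $S_{\mathfrak w}$ has length at least $\rho(p)$. Since $G$ is complete, the descending gradient line of $\rho$ from $p$ reaches $S_{\mathfrak w}$ with exactly this length. So $\rho$ is the distance to $S_{\mathfrak w}$, and its gradient lines, being shortest paths, are geodesic rays normal to $S_{\mathfrak w}$. Conversely, any normal geodesic ray realizes the distance to $S_{\mathfrak w}$ for a short time. It therefore agrees with a gradient line at first, and hence for all time, since both are geodesics.

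Thus $M^r=\{\rho=r\}$. In particular, $M^r$ is a smooth hypersurface, and its nearby parallel hypersurfaces are the tubes of nearby radii.

### Step 2. The shape operator, and part (a)

Put $s=\sinh(r/2)$ and $c=\cosh(r/2)$, and let $p\in M^r$. Then $y(p)=s\xi$ for a unit vector $\xi\in\mathfrak w^\perp$. Since $y$ is onto, every unit vector $\xi$ occurs at some point of $M^r$.

By (4), $W(p)=s\xi-s^2B$, so we have an orthogonal decomposition

$$
T_pM^r=E_0\oplus E_1\oplus\mathfrak z,\qquad E_0=\mathbb R(B+s\xi)\oplus\mathfrak w,\qquad E_1=\mathfrak w^\perp\cap\xi^\perp . \tag{5}
$$

Here $\dim E_0=d_0$ and $\dim E_1=d_1$. The map $P$ takes values in $E_0$. The map $F$ takes values in $E_1$, because $\langle J_Z\xi,\xi\rangle=0$.

Along $M^r$ we have $2|W|=2sc=\sinh r$. Hence the shape operator $\mathcal A$ for the inward normal $-W/|W|$ is given by $\sinh(r)\,\mathcal AX=2\nabla_XW$.

Let $X$ be a left-invariant field that is tangent to $M^r$ at $p$, so that $(Xf)(p)=0$. By the Leibniz rule, (3) and (1), the bracket $\mathcal L_XW=\nabla_XW-\nabla_WX$ of the vector fields $X$ and $W$ has the following value at $p$:

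$$
\mathcal L_XW=\tfrac12(\pi U-bs\xi)+[X,\,s\xi-s^2B]
=\tfrac12\pi U-s[\xi,U]+s^2\bigl(\tfrac12U+Z\bigr). \tag{6}
$$

Since $|X|$ is constant, $\langle\nabla_WX,X\rangle=0$. Taking the inner product of (6) with $2X$ therefore gives

$$
\sinh(r)\,\langle\mathcal AX,X\rangle=|\pi U|^2+s^2|U|^2+2s^2|Z|^2-2s\langle J_Z\xi,U\rangle .
$$

Let $X_1$ be the $E_1$-component of $X$. By (5), $\pi U=bs\xi+X_1$, so $|\pi U|^2=s^2b^2+|X_1|^2$. Hence

$$
\sinh(r)\,\langle\mathcal AX,X\rangle=s^2|X|^2+|X_1|^2+s^2|Z|^2-2s\langle PZ+FZ,X\rangle . \tag{7}
$$

A symmetric operator is determined by its quadratic form. So, with respect to (5),

$$
\sinh(r)\,\mathcal A=s^2I+T,\qquad
T=\begin{pmatrix}0&0&-sP\\ 0&I&-sF\\ -sP^*&-sF^*&s^2I\end{pmatrix}. \tag{8}
$$

Taking the trace gives $2sc\operatorname{tr}\mathcal A=d_1c^2+(d_0+2m)s^2$, which does not depend on $p$. This holds for every $r>0$, so together with Step 1 it proves (a).

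### Step 3. The characteristic polynomial, and part (b)

For $x\neq0,1$, block elimination in (8) gives

$$
\det(xI-T)=x^{d_0}(x-1)^{d_1}\det\Bigl((x-s^2)I-\frac{s^2}{x}P^*P-\frac{s^2}{x-1}F^*F\Bigr).
$$

Recall that $P^*P=I-F^*F$ and that $F^*F$ has eigenvalues $\cos^2\varphi_i$. The operator in the last determinant therefore has eigenvalues

$$
x-s^2-\frac{s^2\sin^2\varphi_i}{x}-\frac{s^2\cos^2\varphi_i}{x-1}
=\frac{x^3-c^2x^2+s^2\sin^2\varphi_i}{x(x-1)} .
$$

Thus

$$
\det(xI-T)=x^{d_0-m}(x-1)^{d_1-m}\,\chi_\xi(x^3-c^2x^2),
\qquad
\chi_\xi(u):=\prod_{i=1}^m\bigl(u+s^2\sin^2\varphi_i\bigr). \tag{9}
$$

Now let $p,p'\in M^r$ correspond to the unit vectors $\xi,\xi'$. By (8) and (9), the principal curvatures at $p$ and $p'$ agree, with multiplicities, if and only if

$$
\chi_\xi(x^3-c^2x^2)=\chi_{\xi'}(x^3-c^2x^2)\qquad\text{for all }x\neq0,1 .
$$

Since $x^3-c^2x^2$ takes infinitely many values, this holds if and only if $\chi_\xi=\chi_{\xi'}$. The roots of $\chi_\xi$ are the numbers $-s^2\sin^2\varphi_i$, where $s\ne0$, and $\sin^2$ is injective on the range of the angles. So $\chi_\xi=\chi_{\xi'}$ if and only if $\xi$ and $\xi'$ have the same generalized Kähler angle. Every unit vector of $\mathfrak w^\perp$ occurs at some point of $M^r$, and (b) follows. $\qquad\blacksquare$

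## 3. Remarks

**1. Part (a) does not need the Heisenberg-type condition.** Condition (2) entered the proof only through the identity $P^*P+F^*F=I$ in Step 3. Hence (a) and (8) hold for every metric Lie algebra of the form (1), with an arbitrary skew-symmetric bracket $\mathfrak v\times\mathfrak v\to\mathfrak z$.

**2. Where $y$ comes from.** In the coordinates $V$ and $h=2e^{t/2}$, the quotient $G/\exp\mathfrak z$ is the upper half-space with metric $4(|dV|^2+dh^2)/h^2$. This is real hyperbolic space of curvature $-1/4$. The equation $\sinh(\rho/2)=|y|=|\pi V|/h$ is the classical formula for the distance to its totally geodesic subspace $\{\pi V=0\}$.

**3. Agreement with the original computation.** Dividing (8) by $\sinh r$ shows that $\mathcal A$ has diagonal blocks $\frac12\tanh\frac r2\,I$, $\frac12\coth\frac r2\,I$ and $\tanh\frac r2\,I$. Its off-diagonal blocks are $-\frac12\operatorname{sech}\frac r2\,P$, $-\frac12\operatorname{sech}\frac r2\,F$ and their adjoints. In a frame adapted to an eigenbasis of $F^*F$, this is the matrix of [DD2, Proposition 4.3].
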